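\documentclass[prb]{revtex4}

\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{On Determining the Neutrino Mass Hierarchy from a Supernova Burst\\
with Arbitrary Collective Oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider what a supernova neutrino burst can tell about the mass hierarchy when the collective
oscillations near the core are unknown. We admit every outcome allowed by unitary evolution and
conservation of the electron lepton number. We find the exact range of the number of events in any
channel, and a necessary and sufficient condition for the two hierarchies to give different signals
for all outcomes. For a known source the condition is, in the simplest case, that the minority side
of the flavour crossing weigh less than 0.300 of the majority side. For an unknown source, the sign
of a fixed combination of three fluences gives the hierarchy when this ratio is below 0.0947. Within
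the admitted outcomes, neither constant can be increased.
\end{abstract}

\maketitle

\section*{Introduction}

The flavour composition of a supernova (SN) neutrino burst depends on the emission from the core,
on the oscillations inside the star, and on the neutrino mass hierarchy. To learn the hierarchy,
one has to separate it from the first two.

Domogatsky, Kopeikin, Mikaelyan and Sinev \cite{dkms} calculated the signal in a 5-kt scintillation
spectrometer at Baksan. They took one model of the emission and applied the
Mikheyev-Smirnov-Wolfenstein (MSW) conversions of \cite{ds}. For $\sin^2\theta_{13}>10^{-3}$ they
found about 1500 inverse beta-decay events for the normal hierarchy and 2200 for the inverted one.
The value $\sin^2\theta_{13}=0.022$ has since been measured \cite{pdg}, so this is the relevant case.

Two difficulties remain.

(1) Collective oscillations. Before the MSW layers, neutrinos exchange flavour through forward
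scattering on one another. The outcome in a real star is not known \cite{jrw}.

(2) The emitted spectra. These differ from one calculation to another, as was stressed
in \cite{dkms}.

The usual tests of the hierarchy are the neutronization peak \cite{kach} and the rise time of the
$\bar\nu_e$ signal \cite{serp}. Recent analyses either omit collective oscillations or take them
from a short list of scenarios \cite{sarmah,migala,giar}. In particular, \cite{migala} finds that
with MSW conversion alone the hierarchies tend to occupy different regions of the flavour triangle
for a sample of models. The method of \cite{capozzi} needs no fitted spectra, but it compares two
scenarios and takes the hierarchy as known.

The closest work is that of Capanema, Porto and Saez \cite{capa}. They allow arbitrary collective
conversion, but assume that the coherence between $\nu_\mu$ and $\nu_\tau$ averages to zero. The
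$\nu_e$ fraction among neutrinos at the Earth is then below 0.5 for the normal hierarchy and close
to $1/3$ for the inverted one. Without that assumption they obtain the same bound, about 0.7, for
both.

This paper makes no assumption about decoherence. We treat neutrinos and antineutrinos together and
determine exactly how much of the difference between the hierarchies is protected by lepton number
conservation.

The ingredients are known. The conservation law for collective oscillations was discussed
in \cite{hrsw} and used to locate spectral splits in \cite{rs}. A swap for the inverted hierarchy can
imitate the normal one above the split energy \cite{dd}. Collective instability requires a crossing
of the flavour distributions \cite{ddrs,cross}, and the weights of the two sides of a crossing enter
prescriptions for the final state \cite{zn}. To our knowledge, the bounds over all outcomes and the
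two sharp criteria derived here are new.

Sections 1--3 describe the detector, the burst and the detection reactions. Section 4 gives the range
of the event numbers, the criterion for a known source, its consequences, and the criterion for an
unknown source. The limits of the results are discussed in the conclusion.

\section{Neutrino detector}

For numerical examples we use the target of \cite{dkms}, with $4\times10^{32}$ protons,
$2\times10^{32}$ carbon nuclei and $n_e=1.6\times10^{33}$ electrons. The general results hold for any
detector, or set of detectors, that does not distinguish $\nu_\mu$ from $\nu_\tau$.

Let $F_e(E)$ and $F_{\bar e}(E)$ be the $\nu_e$ and $\bar\nu_e$ fluence spectra at the detector in a
chosen time interval. Flavour conversion leaves the total neutrino spectrum and the total
antineutrino spectrum unchanged, so it affects the signal only through $F_e$ and $F_{\bar e}$. We
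describe a detector by the sets of energies $V$ and $\bar V$ on which it measures these two functions.

\section{The neutrino burst}

By a ray we mean a pair $(E,n)$, where $E$ is the energy and $n$ labels a trajectory reaching the
detector in the chosen interval. Our assumptions are the following.

(1) On each ray $\nu_\mu$ and $\nu_\tau$ are emitted with the same fluence $f_x$, and
$\bar\nu_\mu$ and $\bar\nu_\tau$ with the same fluence $\bar f_x$. These functions and the electron
flavour fluences $f_e$, $\bar f_e$ are otherwise arbitrary.

(2) After emission, flavour evolves by the collisionless mean-field kinetic equation \cite{sr}.

(3) In the region of collective oscillations, the net electron lepton number of the rays changes by
at most $\delta$. The standard case is $\delta=0$ (see 4.1).

(4) The MSW layers lie outside this region and are crossed adiabatically. This is the usual situation
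for an iron core before the shock reaches these layers. Matter effects in the Earth are neglected.

Put $g=f_e-f_x$ and $\bar g=\bar f_e-\bar f_x$. With $[y]_+=\max(y,0)$, define
\[
g_\pm(E)=\int[\pm g]_+\,dn,\qquad \bar g_\pm(E)=\int[\pm\bar g]_+\,dn .
\]
We call $|g|$, or $|\bar g|$, the weight of a ray. Rays with $g>0$ or $\bar g<0$ form group A, and
rays with $g<0$ or $\bar g>0$ form group B. These are the two sides of the flavour crossing. Their
total weights are
\begin{equation}
A=\int(g_++\bar g_-)\,dE,\qquad B=\int(g_-+\bar g_+)\,dE .
\label{AB}
\end{equation}
We also write
\[
L=A-B,\qquad M=B+\delta .
\]
Let $\Phi_e,\Phi_{\bar e},\Phi_x,\Phi_{\bar x}$ be the emitted fluences integrated over all rays.
If $\Phi_x=\Phi_{\bar x}$, then $L=\Phi_e-\Phi_{\bar e}$ is the lepton number lost by the core.
We take $L\ge0$.

For $u_i=|U_{ei}|^2$ we use $\sin^2\theta_{12}=0.3092$ \cite{juno} and $\sin^2\theta_{13}=0.022$,
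which give $u_1=0.6756$, $u_2=0.3024$ and $u_3=0.022$. The differences
\begin{equation}
s=u_2-u_3=0.280,\qquad h=u_1-u_2=0.373,\qquad D=s+h=0.654
\end{equation}
will occur throughout.

\section{Neutrino reactions in the detector}

The expected number of events in any channel and energy bin has the form
\begin{equation}
N=N_*+\int w(E)F_e\,dE+\int\bar w(E)F_{\bar e}\,dE ,
\label{count}
\end{equation}
where $N_*$ does not depend on the oscillations. The functions $w$ and $\bar w$ contain the cross
sections and the detector response. A weighted sum of events has the same form.

3.1. The reaction $\bar\nu_e+p\rightarrow n+e^+$ gives $F_{\bar e}$ above 1.8 MeV. The charged-current
reactions on carbon, which produce $^{12}$N and $^{12}$B, give $F_e$ and $F_{\bar e}$ above about
17 and 14 MeV. The 15.1-MeV line of carbon and the recoil protons \cite{bfv} are insensitive to
flavour. They probe the high-energy part of $F_{\rm tot}$, the sum of all six spectra.

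3.2. Soft $\nu_e$ are seen through scattering on electrons. Let $T$ be the recoil energy, $m$ the
electron mass, $x_W=\sin^2\theta_W=0.231$, and
$\sigma_0=2G_F^2m/\pi=1.72\times10^{-44}$ cm$^2$/MeV. The tree-level cross section is
\[
\frac{d\sigma}{dT}=\sigma_0\left[g_L^2+g_R^2\Big(1-\frac TE\Big)^2-g_Lg_R\frac{mT}{E^2}\right],
\]
with $g_R=x_W$, and $g_L=x_W+1/2$ for $\nu_e$ or $x_W-1/2$ for $\nu_x$. For antineutrinos $g_L$ and
$g_R$ are interchanged. Subtracting the $\nu_x$ cross section from the $\nu_e$ one, we find that
(\ref{count}) holds for the recoil spectrum $dN/dT$ with
\begin{equation}
w=n_e\sigma_0x_W\Big(2-\frac{mT}{E^2}\Big),\qquad
\bar w=n_e\sigma_0x_W\Big[2\Big(1-\frac TE\Big)^2-\frac{mT}{E^2}\Big]
\label{es}
\end{equation}
for $E>E_T$, where $2E_T^2=T(m+2E_T)$.

When $F_{\bar e}$ and the total spectra are given, the recoil spectrum determines $F_e$. Indeed,
suppose that a change $S(E)$ of $F_e$ leaves it unchanged for $T>T_0$. Then
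\[
2\int_{E_T}^\infty S\,dE=mT\,Y(T),\qquad Y(T)=\int_{E_T}^\infty \frac{S}{E^2}\,dE .
\]
Differentiation gives $dY/dT=mY/(2TE_T)$. The coefficient is integrable at infinity, where
$Y\rightarrow0$. Hence $Y=0$, and $S=0$ above $E_{T_0}$. Thus, apart from statistics, $V$ and
$\bar V$ for a scintillator contain all energies above 1.8 MeV.

At $T\rightarrow0$ both weights (\ref{es}) tend to $2n_e\sigma_0x_W$. The intercept of the recoil
spectrum therefore measures $\int(F_e+F_{\bar e})\,dE$.

\section{Neutrinos after oscillations}

4.1. {\it Admissible outcomes.} The flavour density matrices of neutrinos and antineutrinos
obey \cite{sr}
\[
v^\mu\partial_\mu\rho=-i[H_+,\rho],\qquad v^\mu\partial_\mu\bar\rho=-i[H_-,\bar\rho],\qquad
H_\pm=\pm\frac{{\cal M}^2}{2E}+\Lambda+\sqrt2G_Fv_\mu J^\mu .
\]
Here $\Lambda$ is the matter potential, diagonal in flavour, and
$J^\mu=\int v^\mu(\rho-\bar\rho)\,d^3p/(2\pi)^3$. However complicated the solution is, the evolution
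along a ray is unitary. The initial matrix $f_x+g|\nu_e\rangle\langle\nu_e|$ therefore becomes
$f_x+g|\psi\rangle\langle\psi|$ with some unit vector $\psi$. At the Earth only the probabilities
$p_i$ of the three mass states in $\psi$ matter, and
\begin{equation}
F_e=\int(f_x+gP)\,dn,\qquad F_{\bar e}=\int(\bar f_x+\bar g\bar P)\,dn,\qquad
P=\sum_ip_iu_i,\quad \bar P=\sum_i\bar p_iu_i .
\label{flux}
\end{equation}

A neutrino that leaves the collective region with electron flavour ends in a definite mass
state \cite{ds}. We call it unconverted. The other two mass states are reached by conversion
(Table I). Let $q(E,n)$ and $\bar q(E,n)$ be the conversion probabilities. We put no restriction on
how they are shared between the two converted states.

\begin{table}[t]
\caption{Final mass states, and the range of $P$ and $\bar P$ at a given conversion probability}
\begin{tabular}{l|c|c|c}
\hline
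 & unconverted & converted & range \\
\hline
normal, $\nu$ & 3 & 1, 2 & $u_3+sq\le P\le u_3+Dq$ \\
inverted, $\nu$ & 2 & 1, 3 & $u_2-sq\le P\le u_2+hq$ \\
normal, $\bar\nu$ & 1 & 2, 3 & $u_1-D\bar q\le\bar P\le u_1-h\bar q$ \\
inverted, $\bar\nu$ & 3 & 1, 2 & $u_3+s\bar q\le\bar P\le u_3+D\bar q$ \\
\hline
\end{tabular}
\end{table}

The basis of assumption (3) is the identity
\[
\partial_\mu J^\mu=-i[\Lambda,J^0]-i\int\Big[\frac{{\cal M}^2}{2E},\rho+\bar\rho\Big]
\frac{d^3p}{(2\pi)^3},
\]
in which the self-interaction cancels because $[J_\mu,J^\mu]=0$. The first term has no $ee$ element.
The second changes $J_{ee}$ only through the vacuum mixing of $\nu_e$, which dense matter suppresses
and which is normally neglected there \cite{hrsw,rs}. The parameter $\delta$ allows for this term,
and for lepton number moved to other directions or other time intervals. We treat it as an input.

The lepton number lost in conversion is $\int(gq-\bar g\bar q)\,dE\,dn=t_A-t_B$, where $t_A$ and $t_B$
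are the converted weights in the two groups. Assumption (3) thus reads
\begin{equation}
|t_A-t_B|\le\delta .
\label{bal}
\end{equation}
In particular, $t_A\le M$. We call any assignment of probabilities $p_i(E,n)$, $\bar p_i(E,n)$ that
satisfies (\ref{bal}) an admissible outcome. This class contains fast and slow conversions, spectral
splits, equipartition and complete swaps, as long as they respect (\ref{bal}).

4.2. {\it Range of the number of events.} Fix the hierarchy and a channel (\ref{count}) for which
the integrals converge absolutely. Let $N_0$ be the number of events without collective conversion.
To a neutrino ray assign the gain
\[
\gamma=\max_j\ {\rm sgn}(g)\,w(E)\,(u_j-u_0),
\]
where $u_0$ belongs to the unconverted state and $j$ runs over the two converted states. For
antineutrinos use $\bar g$ and $\bar w$. Add to each group fictitious rays of total weight $\delta$
and zero gain. Order each group by decreasing gain, and let $\gamma_A(t)$ and $\gamma_B(t)$ be the
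gains at accumulated weight $t$.

{\bf Statement 1.} {\it The largest number of events over all admissible outcomes is}
\begin{equation}
N_{\max}=N_0+\int_0^M[\gamma_A(t)+\gamma_B(t)]_+\,dt .
\label{max}
\end{equation}
{\it The smallest is found by reversing the signs of $w$ and $\bar w$. All intermediate values occur.}

{\it Proof.} By (\ref{flux}), a ray adds at most $|g|q\gamma$ to $N_0$, with equality if it is
converted into the best state. With the fictitious rays, (\ref{bal}) is equivalent to equal converted
weights $t\le M$ in the two groups. At fixed $t$, the contribution of a group is largest when the
rays of highest gain are converted completely (the bathtub principle \cite{ll}). The total is then
$\int_0^t(\gamma_A+\gamma_B)\,dt'$. The integrand does not increase, so the maximum over $t$ is
(\ref{max}). The intermediate values occur because the admissible outcomes form a convex set.

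As an example, take a channel sensitive to $\nu_e$ alone, with $w\ge0$ non-decreasing, and a burst
with $g\ge0$ and $\int g_+dE\ge M$. Define $E_M$ by $\int_{E_M}^\infty g_+dE=M$, and put
$I(E)=\int_E^\infty wg_+\,dE'$. Without conversion the inverted hierarchy gives $sI(0)$ more events
than the normal one. By (\ref{max}), conversion can add at most $DI(E_M)$ in the normal case and
remove at most $sI(E_M)$ in the inverted case. The two ranges are disjoint exactly when
\begin{equation}
I(E_M)<\beta I(0),\qquad \beta=\frac{s}{D+s}=\frac{u_2-u_3}{1-3u_3}=0.300 .
\label{beta}
\end{equation}
For $g_+\propto E^3e^{-E/E_0}$ the integrals are incomplete gamma functions. Condition (\ref{beta})
then requires $M/\int g_+dE<0.16$ for $w\propto E$, and $<0.08$ for $w\propto E^2$. A constant
weight raises the limit to 0.30.

Disjoint ranges give a guaranteed error probability. Suppose that the mean of a Poisson count $k$ is
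at most $n_1$ for one hierarchy and at least $n_2>n_1$ for the other. Decide between them at the
threshold $k=(n_2-n_1)/\ln(n_2/n_1)$. Markov's inequality for $(n_2/n_1)^{\pm k/2}$ shows that both
error probabilities are at most $\exp[-(\sqrt{n_2}-\sqrt{n_1})^2/2]$, whatever the outcome.

4.3. {\it Criterion for a known source.} We now allow any use of the measured spectra. Define
\begin{equation}
A_\nu=\int_V\Big[g_+-\frac hs\,g_-\Big]_+dE,\qquad A_{\bar\nu}=\int_{\bar V}\bar g_-\,dE ,
\end{equation}
\begin{equation}
\Delta=sA_\nu+DA_{\bar\nu}-(D+s)M-h\min(M,A_{\bar\nu}) .
\label{Delta}
\end{equation}
Let $W$ be the part of $V$ where $sg_+>hg_-$, and put
\begin{equation}
Q=\int_WF_e\,dE+\int_{\bar V}F_{\bar e}\,dE .
\end{equation}
Superscripts $N$ and $I$ will denote the normal and inverted hierarchies.

{\bf Statement 2.} {\it For any admissible outcomes of the two hierarchies, $Q^I-Q^N\ge\Delta$.
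If $\Delta\le0$, there are admissible outcomes of the two hierarchies with the same $F_e$ on $V$ and
the same $F_{\bar e}$ on $\bar V$. Hence the hierarchies give different signals for all outcomes if
and only if $\Delta>0$.}

{\it Proof of the inequality.} Put $G_\pm=\int_Wg_\pm dE$ and $K=\int_{\bar V}\bar g_+dE$, so that
$sA_\nu=sG_+-hG_-$. Without conversion,
\begin{equation}
Q_0^I-Q_0^N=s(G_+-G_-)+D(A_{\bar\nu}-K).
\label{q0}
\end{equation}
For a given outcome, let $t_1$ and $t_2$ be the converted parts of the weights $G_-$ and $K$. Both
belong to group B, so (\ref{bal}) gives
\begin{equation}
t_A\le M-(G_--t_1)-(K-t_2).
\label{tA}
\end{equation}

For the normal hierarchy, Table I shows that a unit of converted weight in group A raises $Q$ by at
most $D$. A unit of $t_1$ lowers it by at least $s$, and a unit of $t_2$ by at least $h$. Other rays
of group B do not affect $Q$. Using (\ref{tA}) and $D\ge s,h$, we obtain
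\begin{equation}
Q^N-Q_0^N\le Dt_A-st_1-ht_2\le DM-sG_--hK .
\label{qN}
\end{equation}

For the inverted hierarchy, a unit of converted weight in group A lowers $Q$ by at most $s$, except
on the antineutrino rays counted in $A_{\bar\nu}$, where the limit is $D=s+h$. A unit of $t_1$ lowers
$Q$ by at most $h$, and a unit of $t_2$ raises it by at least $s$. Therefore
\begin{equation}
Q_0^I-Q^I\le st_A+h\min(t_A,A_{\bar\nu})+ht_1-st_2
\le sM+h\min(M,A_{\bar\nu})+hG_--sK .
\label{qI}
\end{equation}
Subtract (\ref{qN}) and (\ref{qI}) from (\ref{q0}). The terms in $K$ cancel, and what remains is
$Q^I-Q^N\ge\Delta$.

{\it Construction for $\Delta\le0$.} Let $q,\bar q$ refer to the normal hierarchy and $q',\bar q'$ to
the inverted one. By Table I, the two ranges of $P$ on a ray intersect if and only if
\begin{equation}
Dq+sq'\ge s ,
\label{m1}
\end{equation}
and the two ranges of $\bar P$ intersect if and only if
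\begin{equation}
\bar q+\bar q'\ge1 .
\label{m2}
\end{equation}

Convert group B completely in both hierarchies, so that $t_B=B$. On rays with $\bar g>0$ take
$\bar P^N=\bar P^I=u_2$. On rays with $g<0$ take $P^I=u_1$, and leave $P^N\in[u_2,u_1]$ free for the
moment.

Divide the weight of group A into three parts. A ray may be shared between parts, since the
probabilities enter linearly.

(a) The neutrino weight $[g_+-(h/s)g_-]_+$ at each energy in $V$, with total $A_\nu$. Here we impose
(\ref{m1}) and choose $P^N=P^I$.

(b) The antineutrino weight $A_{\bar\nu}$. Here we impose (\ref{m2}) and choose
$\bar P^N=\bar P^I$.

(c) The remainder, on which any conversion probabilities are allowed. Outside $V$ and $\bar V$ there
is nothing to match. At an energy in $V$ the remaining weight is at most $(h/s)g_-$. Choose on it
$P^N=u_3+sq$ and $P^I=u_2$, as Table I permits. Its contribution to $F_e^I-F_e^N$ then lies between
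0 and $hg_-$. The rays with $g<0$ contribute $-g_-(u_1-P^N)$, so their free parameter can cancel it.

The measured spectra now coincide, and it remains to satisfy (\ref{bal}). Start with part (c)
unconverted. If $A_{\bar\nu}>M$, take in (a) and (b)
\[
q=s/D,\qquad q'=0,\qquad \bar q'=M/A_{\bar\nu},\qquad \bar q=1-\bar q' .
\]
Then $t_A^I=M$ and $t_A^N=M+\Delta/D\le M$. If $A_{\bar\nu}\le M$, take
\[
\bar q=0,\qquad \bar q'=1,\qquad q'=\min\{1,(M-A_{\bar\nu})/A_\nu\},\qquad q=(s/D)(1-q'),
\]
with $q'=1$ if $A_\nu=0$. Then $t_A^I\le M$ and $t_A^N=(s/D)[A_\nu+A_{\bar\nu}-M]_+$. This is at most
$M$, because now $\Delta=s(A_\nu+A_{\bar\nu})-(D+s)M\le0$.

If $t_A<B$ for either hierarchy, raise its conversion probabilities in all three parts until $t_A=B$.
This is possible since $A\ge B$, and it preserves (\ref{m1}) and (\ref{m2}). Both outcomes now have
$B\le t_A\le B+\delta$ and are admissible. The proof is complete.

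4.4. {\it Consequences.} Statement 2 applies to each time interval separately.

(1) Complete spectra. Let all energies be measured, and let $g$ have the same sign on all
trajectories at each energy. Then $A_\nu+A_{\bar\nu}=A$, and the criterion becomes
\begin{equation}
M<0.300\,A\qquad{\rm or}\qquad 2M<A_{\bar\nu}+0.429\,A_\nu .
\end{equation}
The second alternative adds something only if $A_{\bar\nu}>M$. For $\delta=0$ the first one reads
$B<0.429\,L$.

(2) The rise time. For a detector of $\bar\nu_e$ alone, $A_\nu=0$, and $\Delta>0$ is equivalent to
\begin{equation}
A_{\bar\nu}>2M .
\end{equation}
The visible deficit of $\bar\nu_e$ relative to $\bar\nu_x$ must exceed twice the minority weight.
This is impossible once $\Phi_{\bar e}\ge\Phi_{\bar x}$, since then
$A_{\bar\nu}\le\int\bar g_+dE\le B$.

(3) The neutronization peak. The proof of the inequality works for any set $W$, with $sA_\nu$
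replaced by $sG_+-hG_-$. Let $W$ and $\bar V$ contain all energies, so that $Q$ is given by the
intercept of the recoil spectrum (see 3.2). Since $\min(M,A_{\bar\nu})\le A_{\bar\nu}$, the gap is at
least $sL-DB-hG_--(D+s)\delta$. Also $G_-\le\Phi_x$ and $B\le\Phi_x+\Phi_{\bar e}$. Hence
\begin{equation}
Q^I-Q^N\ge sL-(D+h)\Phi_x-D\Phi_{\bar e}-(D+s)\delta
\label{peak}
\end{equation}
for arbitrary energy and angular distributions. The test by the peak therefore survives an admixture
of other flavours, without any argument that collective oscillations are suppressed.

For illustration take $\Phi_x=\Phi_{\bar x}=0.1\,\Phi_e$, $\Phi_{\bar e}=0.05\,\Phi_e$ and
$\delta=0$. The gap (\ref{peak}) is $0.13\,\Phi_e$. If $2\times10^{56}$ electron neutrinos are
emitted, the intercepts in the 5-kt target differ by at least about 2.8 events per MeV at a distance
of 1 kpc. A detector of this size thus needs a nearby star.

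(4) The thermal burst. Let $\eta=(\Phi_{\bar e}-\Phi_{\bar x})/(\Phi_e-\Phi_x)$ lie between 0 and 1.
Constant probabilities $\bar q=\bar q'=k$ and $q=q'=k\eta$ conserve the lepton number exactly. They
satisfy (\ref{m1}) and (\ref{m2}) if $k\ge1/2$ and $k\eta\ge\beta$. The hierarchies can therefore
give identical spectra whenever $\eta\ge\beta$, whatever the spectral shapes. For $\eta\ge3\beta/2=0.45$
it is enough to take $k=2/3$, the amount of conversion in flavour equipartition.

The burst of \cite{dkms} has $\eta=(2.088-1.035)/(2.537-1.035)=0.70$. The two accretion-phase models
tabulated in \cite{capozzi} have $\eta=0.81$ and $0.48$. All three time-integrated signals admit an
exact degeneracy.

For the first of them, $k=2/3$ gives $q=0.467$, and both hierarchies allow $P=1/4$, $\bar P=1/3$. The
resulting event numbers are shown in Table II. They follow from (\ref{flux}) and Table II
of \cite{dkms}. That table implies 1157, 14.4 and 5.8 events for the emitted electron flavour
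spectra, and 2230, 84.7 and 132 events for the $\nu_x$ spectrum.

\begin{table}[t]
\caption{Numbers of events in the 5-kt target for the burst of \cite{dkms} at 10 kpc}
\begin{tabular}{l|c|c|c}
\hline
Reaction & normal, & inverted, & either hierarchy, \\
 & MSW only & MSW only & $P=1/4$, $\bar P=1/3$ \\
\hline
$\bar\nu_e+p\rightarrow n+e^+$ & 1505 & 2207 & 1872 \\
$\bar\nu_e+{}^{12}{\rm C}\rightarrow{}^{12}{\rm B}+e^+$ & 37 & 83 & 61 \\
$\nu_e+{}^{12}{\rm C}\rightarrow{}^{12}{\rm N}+e^-$ & 129 & 94 & 100 \\
\hline
\end{tabular}
\end{table}

4.5. {\it Criterion for an unknown source.} Now let the emitted spectra and the distance be unknown.
Assume $\Phi_x=\Phi_{\bar x}$ and $\delta=0$. Define $c_1$, $c_2$ and $r$ by
\begin{equation}
c_1+c_2=6,\qquad c_2u_1-1=c_1hr,\qquad c_1u_2-1=c_1Dr .
\label{cdef}
\end{equation}
The solution is
\[
r=\frac{6u_1u_2-u_1-u_2}{(6u_1-1)D+h}=0.1046,\qquad c_1=4.273,\qquad c_2=1.727 .
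\]
Form the combination
\begin{equation}
Z=\int z(E)\,dE,\qquad z=c_1F_e+c_2F_{\bar e}-F_{\rm tot}.
\end{equation}

{\bf Statement 3.} {\it For every source and every admissible outcome,}
\begin{equation}
Z^N\le-c_1h\,(rL-B),\qquad Z^I\ge c_1D\,(rL-B).
\label{Z}
\end{equation}
{\it Hence, if $B<rL$, that is $B/A<r/(1+r)=0.0947$, then $Z$ is negative for the normal hierarchy
and positive for the inverted one. No test based on $F_e$, $F_{\bar e}$ and $F_{\rm tot}$ works for
all sources with $L>0$ and $B\le rL$.}

{\it Proof.} The fluences of $\nu_x$ and $\bar\nu_x$ cancel because $c_1+c_2=6$. This leaves
\[
Z=\int\big[g\,(c_1P-1)+\bar g\,(c_2\bar P-1)\big]\,dE\,dn .
\]
Table III lists the extreme contributions per unit weight, as found from Table I. Let
$t=t_A=t_B\le B$. Taking the larger entry in each group, we have for the normal hierarchy
\[
Z^N\le-(c_2u_1-1)(A-t)+(1-c_1u_3)(B-t)+c_1ht .
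\]
The coefficient of $t$ is $0.167-0.906+1.595>0$. Setting $t=B$ and using (\ref{cdef}) gives the first
inequality in (\ref{Z}). Taking the smaller entries, we have for the inverted hierarchy
\[
Z^I\ge(c_1u_2-1)(A-t)-(1-c_2u_3)(B-t)-c_1Dt .
\]
The coefficient of $t$ is $-0.292+0.962-2.793<0$, and $t=B$ gives the second inequality.

\begin{table}[t]
\caption{Contributions to $Z$ per unit weight}
\begin{tabular}{l|cc|cc}
\hline
 & \multicolumn{2}{c|}{group A} & \multicolumn{2}{c}{group B} \\
 & $g>0$ & $\bar g<0$ & $g<0$ & $\bar g>0$ \\
\hline
normal, unconverted & $-0.906$ & $-0.167$ & $0.906$ & $0.167$ \\
normal, converted (largest) & $1.887$ & $0.962$ & $-0.292$ & $-0.478$ \\
inverted, unconverted & $0.292$ & $0.962$ & $-0.292$ & $-0.962$ \\
inverted, converted (smallest) & $-0.906$ & $-0.167$ & $-1.887$ & $-0.478$ \\
\hline
\end{tabular}
\end{table}

For the last assertion we construct two sources with $B=rL$ and the same three spectra. Let
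$\phi(E)$ be any normalized spectrum, and let the constant $C$ be large enough to make all fluences
positive.

For the normal hierarchy, let each of the four $\nu_x$ spectra be $C\phi$, and take
$g_+=g_-=r\phi$, $\bar g_-=\phi$, $\bar g_+=0$. Then $L=1$ and $B=r$. Convert the rays with $g>0$ to
$\nu_1$ and those with $g<0$ to $\nu_2$, and leave the antineutrinos unconverted. The result is
\[
F_e=(C+rh)\phi,\qquad F_{\bar e}=(C-u_1)\phi,\qquad F_{\rm tot}=(6C-1)\phi .
\]
For the inverted hierarchy, let each $\nu_x$ spectrum be $(C-u_1)\phi$, and take $L=6u_1-1$,
$g_+=(1+r)L\phi$, $g_-=rL\phi$, $\bar g=0$. Convert a weight $rL\phi$ of the positive rays to $\nu_3$,
and all negative rays to $\nu_1$. Then $F_{\bar e}$ and $F_{\rm tot}$ are the same as above, and
\[
F_e=[C-u_1+L(u_2-rD)]\phi=[C-u_1+L/c_1]\phi=(C+rh)\phi
\]
by (\ref{cdef}). The proof is complete.

In practice $F_{\rm tot}$ is poorly measured at low energies \cite{li}. A version with a threshold is
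therefore useful. Assume that the emitted $\nu_x$ and $\bar\nu_x$ spectra are equal, and allow any
$\delta$. Take a weight $0\le\omega(E)\le1$ and put $A_\omega=\int\omega\,(g_++\bar g_-)\,dE$.
Table III gives
\[
\int\omega z^N dE\le-0.167A_\omega+2.054\,t_A+0.906\,(B-t_B)\le-0.167A_\omega+2.054\,M,
\]
\[
\int\omega z^I dE\ge0.292A_\omega-1.198\,t_A-1.887\,t_B-0.962\,(B-t_B)\ge0.292A_\omega-3.085\,M .
\]
The sign of $\int\omega z\,dE$ thus gives the hierarchy whenever $M<0.08A_\omega$. If $M=0$, any
non-negative weight with $A_\omega>0$ will do, including the cross section for the 15.1-MeV line. The
test then needs only the number of events in that line and the measured $\nu_e$ and $\bar\nu_e$
spectra.

\section{Conclusion}

Relation (\ref{max}) replaces the event numbers calculated for individual oscillation scenarios by
their exact range over all admissible outcomes. The hierarchy is protected against collective
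oscillations precisely when the quantity (\ref{Delta}) is positive. In that case one linear
combination of the $\nu_e$ and $\bar\nu_e$ fluences is enough to find it. When the crossing is weak,
the sign of $Z$ gives the hierarchy with no model of the spectra at all. Neither test needs the
decoherence assumption of \cite{capa}.

The results have three limits.

First, they rest on assumptions (1)--(4) of Section 2. They do not cover conversion below the
neutrinospheres, where collisions alter the emission itself, or the signatures of shock waves and of
the Earth's matter. The allowance $\delta$ and, for an unknown source, the bound on $B$ have to be
supplied by theory.

Second, the bounds are exact for the class of admissible outcomes. We have not shown that the kinetic
equation realizes every member of this class. Any further dynamical restriction leaves the guarantees
valid and may extend them. Also, $\Delta\le0$ means only that the two sets of possible signals
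overlap, and an observed signal may fall outside the overlap.

Third, a positive gap still has to be resolved statistically. For a distant SN this calls for a
target much larger than 5 kt.

For how long after bounce does $\Delta$ stay positive in a real star? How large is $\delta$ in an
aspherical explosion? The first question needs only the emitted distributions from existing
simulations, once $\delta$ is specified. The second needs the flavour dynamics itself.

\begin{thebibliography}{99}
\bibitem{dkms} G.V. Domogatsky, V.I. Kopeikin, L.A. Mikaelyan, V.V. Sinev, arXiv:0705.1893.
\bibitem{ds} A.S. Dighe, A.Yu. Smirnov, Phys. Rev., \textbf{D62}, 033007 (2000).
\bibitem{pdg} S. Navas et al. (Particle Data Group), Phys. Rev., \textbf{D110}, 030001 (2024).
\bibitem{jrw} L. Johns, S. Richers, M.-R. Wu, Ann. Rev. Nucl. Part. Sci., \textbf{75}, 399 (2025).
\bibitem{kach} M. Kachelriess et al., Phys. Rev., \textbf{D71}, 063003 (2005).
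\bibitem{serp} P.D. Serpico et al., Phys. Rev., \textbf{D85}, 085031 (2012).
\bibitem{sarmah} P. Sarmah, S. Chakraborty, A. Medhi, D. Bose, M.M. Devi, arXiv:2606.06580.
\bibitem{migala} A. Migala, K. Scholberg, arXiv:2604.16652.
\bibitem{giar} A. Giarnetti, J.T. Penedo, arXiv:2603.02303.
\bibitem{capozzi} F. Capozzi, B. Dasgupta, A. Mirizzi, Phys. Rev., \textbf{D98}, 063013 (2018);
arXiv:1807.00840.
\bibitem{capa} A. Capanema, Y. Porto, M.M. Saez, Phys. Rev., \textbf{D111}, 103021 (2025);
arXiv:2403.14762.
\bibitem{hrsw} S. Hannestad, G.G. Raffelt, G. Sigl, Y.Y.Y. Wong, Phys. Rev., \textbf{D74}, 105010 (2006).
\bibitem{rs} G.G. Raffelt, A.Yu. Smirnov, Phys. Rev., \textbf{D76}, 125008 (2007); arXiv:0709.4641.
\bibitem{dd} B. Dasgupta, A. Dighe, Phys. Rev., \textbf{D77}, 113002 (2008); arXiv:0712.3798.
\bibitem{ddrs} B. Dasgupta, A. Dighe, G.G. Raffelt, A.Yu. Smirnov, Phys. Rev. Lett., \textbf{103},
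051105 (2009).
\bibitem{cross} T. Morinaga, Phys. Rev., \textbf{D105}, L101301 (2022); B. Dasgupta, Phys. Rev. Lett.,
\textbf{128}, 081102 (2022).
\bibitem{zn} M. Zaizen, H. Nagakura, Phys. Rev., \textbf{D107}, 103022 (2023); arXiv:2211.09343.
\bibitem{sr} G. Sigl, G. Raffelt, Nucl. Phys., \textbf{B406}, 423 (1993).
\bibitem{juno} A. Abusleme et al. (JUNO Collab.), arXiv:2511.14593.
\bibitem{bfv} J.F. Beacom, W.M. Farr, P. Vogel, Phys. Rev., \textbf{D66}, 033001 (2002).
\bibitem{ll} E.H. Lieb, M. Loss, {\it Analysis}, 2nd ed. (AMS, Providence, 2001), Theorem 1.14.
\bibitem{li} H.-L. Li, X. Huang, Y.-F. Li, L.-J. Wen, S. Zhou, arXiv:1903.04781.
\end{thebibliography}

\end{document}
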